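\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{SPDEs with fractional noise in space and measurable drift:\\
Lipschitz continuity in law with respect to the Hurst index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the wave and heat equations on the line, forced by an additive Gaussian noise that is white in time and fractional in space, with any Hurst index $H\in(0,1)$. The drift is an arbitrary Borel function of linear growth. We show that both equations have a pathwise unique strong solution. We then prove that the Wasserstein distance, in the space of continuous functions, between the solutions with indices $H$ and $H'$ is bounded above and below by constant multiples of $|H-H'|$, locally uniformly in $(0,1)$.
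\end{abstract}

\noindent MSC 2020: 60B10; 60G60; 60H15; 60H50

\medskip
\noindent Keywords: stochastic wave equation; stochastic heat equation; fractional noise; Wasserstein distance; regularization by noise

\section{Introduction}

The two equations studied in this article are posed on $[0,\infty)\times\R$:
\begin{equation}\label{SWE}\tag{SWE}
\begin{cases}
\partial_t^2u^H(t,x)=\partial_x^2u^H(t,x)+b(t,x,u^H(t,x))+\dot W^H(t,x),\\
u^H(0,\cdot)=u_0,\qquad \partial_tu^H(0,\cdot)=v_0,
\end{cases}
\end{equation}
and
\begin{equation}\label{SHE}\tag{SHE}
\begin{cases}
\partial_tu^H(t,x)=\frac12\partial_x^2u^H(t,x)+b(t,x,u^H(t,x))+\dot W^H(t,x),\\
u^H(0,\cdot)=u_0.
\end{cases}
\end{equation}
The initial data are deterministic. The drift $b$ is Borel and grows at most linearly in its last variable. No continuity is required of it. For $H\in(0,1)$, the noise is the centered Gaussian family with covariance
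\[
\E\big[W^H(\varphi)W^H(\psi)\big]=c_H\int_0^\infty\!\!\int_\R\widehat\varphi(t,k)\overline{\widehat\psi(t,k)}\,|k|^{1-2H}dk\,dt,
\qquad c_H=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi},
\]
where the hat is the Fourier transform in space. We work with any complete filtration $(\F_t)$ to which the noise is adapted and for which the noise after time $t$ is independent of $\F_t$.

Let $G_t(x)=\frac12 1_{\{|x|<t\}}$ for \eqref{SWE} and $G_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ for \eqref{SHE}. The free evolution of the data is, respectively,
\[
I_0(t,x)=\frac{u_0(x+t)+u_0(x-t)}2+\frac12\int_{x-t}^{x+t}v_0(y)\,dy,
\qquad I_0(t,x)=(G_t*u_0)(x).
\]
We abbreviate $b(t,x,u(t,x))$ to $b(u)(t,x)$ and put
\[
(G\star F)(t,x)=\int_0^t\!\!\int_\R G_{t-s}(x-y)F(s,y)\,dy\,ds,\qquad
V^H(t,x)=\int_0^t\!\!\int_\R G_{t-s}(x-y)W^H(ds,dy).
\]
For $T>0$, let $\DD=\DD_T$ be the cone $\{t\ge0,\ t+|x|\le T\}$ in the wave case and the strip $[0,T]\times\R$ in the heat case. A \emph{solution} is an adapted, jointly measurable field $u^H$ whose second moment is bounded on every $\DD_T$ and which satisfies, almost surely at each point,
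\begin{equation}\label{mild}
u^H=I_0+V^H+G\star b(u^H).
\end{equation}

Giordano, Jolis and Quer-Sardanyons \cite[Thm.~4.1]{GJQ} proved that $u^H$ converges in law to $u^{H_0}$ in $C([0,T]\times\R)$ as $H\to H_0$. They assume that $b$ is globally Lipschitz and that the data are bounded and H\"older continuous of order larger than $H_0$. Our goal is to remove all regularity assumptions on $b$ and to find the exact speed of convergence. Theorem~\ref{thm:main} states that, for $H,H'$ in a compact subset of $(0,1)$,
\[
c\,|H-H'|\le\mathcal W_p\big(\mathrm{Law}(u^H),\mathrm{Law}(u^{H'})\big)\le C\,|H-H'|,
\]
where $\mathcal W_p$ is the Wasserstein distance for the uniform norm on a compact rectangle. The constants depend on $b$ only through its growth, and the data need not be H\"older continuous. For such drifts the equations without noise are ill-posed, so we also have to prove that \eqref{mild} has a unique solution (Theorem~\ref{thm:wp}).

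The result of \cite{GJQ} has been extended in several directions. Jolis, Ortiz-Latorre and Quer-Sardanyons \cite{JOQ} allow general spectral measures and higher dimensions, still with a Lipschitz drift. Linear multiplicative noise is treated in \cite{GJQ2,BL}, and nonlinear multiplicative noise with a Riesz covariance in \cite{Bez,Tao}. These are theorems of convergence in law for Lipschitz coefficients. Lipschitz dependence on $H$ has been studied for ordinary differential equations driven by fractional Brownian motion; see \cite{RT,KNP}.

Concerning irregular drifts, the heat equation with white noise ($H=\frac12$) is well-posed for measurable drifts \cite{GP} and for a class of distributions \cite{ABLM}; see also \cite{ABGS} for parabolic equations in Hilbert spaces. Less is known for the wave equation. On an interval and with white noise, Masiero and Priola \cite{MP,MP2} prove pathwise uniqueness for H\"older drifts of exponent larger than $\frac23$. The related Goursat problem driven by a Brownian sheet has been solved for monotone drifts \cite{NT} and for bounded measurable drifts \cite{BDMP}. For fractional sheets and pathwise methods, see \cite{BMP,BHR}. When $H\ne\frac12$, however, our noise is not a fractional sheet in characteristic coordinates. When $H>\frac12$, a bounded function need not belong even locally to its Cameron--Martin space, so the usual reduction by Girsanov's theorem is unavailable. We know of no earlier uniqueness theorem for \eqref{SWE} with a general measurable drift and $H\neq\frac12$, and of no earlier version of the two-sided bound above for either equation.

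The proof rests on estimates for the linearized equation that involve no derivative of the drift. As in the work of Davie \cite{Dav} and of Catellier and Gubinelli \cite{CG}, we bound integrals of $\partial_zb(u)$ in terms of the size of $b$, and then use Young integration. For the heat equation it is enough to combine the Feynman--Kac formula with a martingale argument, which is a one-scale form of L\^e's stochastic sewing \cite{Le,ABLM}.

The wave equation is the main difficulty. Averaging along one family of characteristics gains about $1/(2H)$ derivatives, which is too little when $H\ge\frac12$, so both families must be used. We extract from $V^H$ two independent families of narrow travelling waves (Lemma~\ref{lem:waves}); this is related to the local nondeterminism found in \cite{LX}. Two such waves interact only on a small square. Hence the gains from the two directions multiply, and the total gain $1/H$ exceeds one for every $H<1$. The response of the drift to a single wave is controlled by a finite bootstrap (Proposition~\ref{prop:av}).

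Section~\ref{sec:lin} deals with the linear equations. Section~\ref{sec:linearized} contains the estimates for the linearized equation, first in the wave case (Sections~\ref{sec:av} and~\ref{sec:riemann}) and then in the heat case (Section~\ref{sec:heat}). Existence and uniqueness are proved in Section~\ref{sec:wp}, and the main theorem in Section~\ref{sec:main}.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The positive constants $c,C$ may vary between occurrences. They may depend on $p$, except in estimates where a factor $p$ or $\sqrt p$ is displayed.

\section{The linear additive case}\label{sec:lin}

The following condition on the data is in force throughout.

\medskip
\noindent\textbf{Hypothesis A:}
\begin{itemize}
\item[(a)] \emph{Wave equation}: $u_0\in C(\R)$ and $v_0$ is locally integrable.
\item[(b)] \emph{Heat equation}: $u_0\in C_b(\R)$.
\end{itemize}
Thus $I_0$ is continuous, and bounded on $\DD$. We fix a rectangle $D=[0,T_0]\times[-A,A]$, with $T_0,A>0$, and take $T$ so large that $D\subset\DD$.

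To compare different indices, we build all the noises from one space-time white noise $W$. For an even function $m\ge0$, let $W^m(\varphi)=W(\varphi_m)$, where $\widehat{\varphi_m}(t,k)=m(k)\widehat\varphi(t,k)$. Let $V^m$ be the corresponding stochastic convolution. The choice
\[
m_H(k)=(2\pi c_H)^{1/2}|k|^{1/2-H}
\]
gives $W^H$ and $V^H$. Put $\nu(H)=H+\frac12$ for the wave equation and $\nu(H)=\frac H2$ for the heat equation. A direct computation gives
\begin{equation}\label{var}
\|V^H(t,x)\|_2=\sigma_H\,t^{\nu(H)},
\end{equation}
with $\sigma_H^2=2^{2H-2}/(2H+1)$ and $\sigma_H^2=c_H\Gamma(1-H)/H$, respectively. We also have, for $t,t'\le T$ (see the proof of \cite[Thm.~2.8]{GJQ}),
\begin{equation}\label{incr}
\|V^H(t,x)-V^H(t',x')\|_2\le C\big(|t-t'|^{H/2}+|x-x'|^H\big).
\end{equation}

Every point of $(0,1)$ is interior to an interval $\I=[H_-,H_+]$ for which there are $\alpha,\beta$ with
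\[
0<\alpha<H_-<H_+<\beta<\min\big(1,\,2\alpha,\,\alpha+\tfrac18\big).
\]
We fix such an interval, set $\gamma_0=1-\beta/2>\frac12$, and choose $\mu,\gamma,\iota$ so that
\begin{equation}\label{exponents}
\tfrac\beta2<\mu<\min\big(\alpha,\tfrac\alpha2+\tfrac14\big),\qquad
\max\big(\tfrac12,1-\mu\big)<\gamma<\gamma_0,\qquad 0<\iota<\gamma_0-\tfrac12 .
\end{equation}
For $H,H'\in\I$ and $\lambda\in[0,1]$, we write
\begin{equation}\label{VZ}
m=(1-\lambda)m_H+\lambda m_{H'},\qquad Z=V^{H'}-V^H,\qquad V=V^m=V^H+\lambda Z.
\end{equation}
All constants are uniform in $H,H',\lambda$.

Let $\M(c)$ be the class of even measurable functions $m$ that satisfy
\[
m(k)\ge c\,|k|^{1/2}(1+|k|)^{-H_+}
\]
and are bounded by some multiple of $m_\alpha+m_\beta$. The upper bound only serves to make $V^m$ continuous. Finally, for a center $x_0\in\R$, set
\[
\omega(y)=(1+|y-x_0|)^\iota,\qquad \Upsilon=1+\sup_{(t,y)\in\DD}\frac{|V(t,y)|}{\omega(y)}.
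\]

\begin{lemma}\label{lem:lin}
In the setting of \eqref{VZ}, the following hold for $t\le T$.
\begin{itemize}
\item[(a)] $m\in\M(c)$ for some $c>0$, and $\|V(t,x)\|_2\ge c\,t^{\nu(H_+)}$.
\item[(b)] $\|Z(t,x)\|_p\le C|H-H'|\,t^{\nu(\alpha)}$ and $\|\sup_D|Z|\|_p\le C|H-H'|$.
\item[(c)] $\PP(\Upsilon>M)\le Ce^{-cM^2}$, uniformly in $x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $m\ge\frac12m_H$ or $m\ge\frac12m_{H'}$, which gives the lower bounds in (a). On $\I$ we have $m_H+|\partial_Hm_H|\le C(m_\alpha+m_\beta)$. Hence every finite linear combination $\Lambda$ of point evaluations satisfies
\begin{equation}\label{dom}
\Var\Lambda(Z)\le C|H-H'|^2\big(\Var\Lambda(V^\alpha)+\Var\Lambda(V^\beta)\big),
\end{equation}
and the same holds for $V$ without the factor $|H-H'|^2$. Now (b) follows from \eqref{var}, \eqref{incr} and Kolmogorov's criterion. In the same way, and by Borell's inequality, the supremum of $|V|$ over $[0,T]\times[x_0+n,x_0+n+1]$ has a Gaussian tail, uniformly in $n$ and $x_0$. Summing over $n\in\mathbb Z$ gives (c).
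\end{proof}

The rest of this section concerns the wave equation. We use the coordinates
\[
\xi=\frac{t+x}2,\qquad\eta=\frac{t-x}2,
\]
so that a point $P=(\xi,\eta)$ has time $t(P)=\xi+\eta$. Write $Q\preceq P$ for the coordinatewise order, $[Q,P]$ for the order interval, and $\Delta(P)=\{Q\preceq P:\ t(Q)\ge0\}$. Integrals over subsets of this plane are taken with respect to $d\xi\,d\eta$. Then
\[
(G\star F)(P)=\int_{\Delta(P)}F.
\]
A \emph{rectangle} is a set $R=[Q,P]$. Its area is $|R|$, and $t(R)=t(Q)$.

For $f$ on $[0,1]^2$, let $f(R)$ be its rectangular increment over $R$. Let $|f|_\mu$ be the sum of $\sup|f|$, of the $\mu$-H\"older constants of $f$ in each variable, and of $\sup_R|f(R)|/|R|^\mu$. For a bounded Borel function $q$ on $[0,1]^2$, let
\[
[q]_\gamma=\sup_R|R|^{-\gamma}\Big|\int_Rq\Big|.
\]
We transport these quantities to a rectangle $R$ by a chart $[0,1]^2\to R$, treating $f$ as a function and $q$ as a density (so $q$ is multiplied by the Jacobian). Suppose that $R$ has lowest vertex $(\xi_0,\eta_0)$ and sides $\ell_1,\ell_2$. The affine chart $(\xi_0+\ell_1y_1,\eta_0+\ell_2y_2)$ defines $|f|_{\mu,R}$ and $[q]_{\gamma,R}$. The quadratic chart $(\xi_0+\ell_1y_1^2,\eta_0+\ell_2y_2^2)$ defines $|f|^*_{\mu,R}$ and $[q]^*_{\gamma,R}$.

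We will use Kolmogorov's criterion in the following form. If $f$ is a continuous field on $[0,1]^2$, $0<a<a'$ and $p\ge2/(a'-a)$, then
\begin{equation}\label{kolm}
\Big\|\sup_R\frac{|f(R)|}{|R|^a}\Big\|_p\le C\sup_R\frac{\|f(R)\|_p}{|R|^{a'}},
\end{equation}
with $C$ independent of $p$. Indeed, up to endpoints, an interval is a disjoint union of dyadic intervals with at most two of each length. So it suffices to consider dyadic rectangles, and for these one bounds the $p$-th power of the supremum by the sum of the $p$-th powers. The same proof works with one parameter, and for conditional moments.

\begin{lemma}\label{lem:Z}
If $S\subset\DD$ is a square whose top vertex has time $t_S$, then
$\big\||Z|_{\mu,S}\big\|_p\le C|H-H'|\,t_S^{\alpha+1/2}$.
\end{lemma}

\begin{proof}
We have $V^H(P)=\frac12W^H(1_{\Delta(P)})$. If the time slices $B_t$ of a set $B$ are intervals, then $\Var W^H(1_B)=\int|B_t|^{2H}dt$. An increment of length $\delta$ in one coordinate corresponds to slices of length at most $2\delta$ during a time at most $t_S$. An increment over a rectangle with sides $\delta_1\le\delta_2$ corresponds to slices of length at most $2\delta_1$ during a time at most $2\delta_2$. By \eqref{dom}, these increments of $Z$ have $L^p$ norms at most $C|H-H'|t_S^{1/2}\delta^\alpha$ and $C|H-H'|\delta_2^{1/2}\delta_1^\alpha$. The side of $S$ is at most $t_S$, and
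\[
y_2^{1/2}y_1^\alpha\le(y_1y_2)^{\min(\alpha,\,\alpha/2+1/4)}\qquad\text{for }0\le y_1\le y_2\le1 .
\]
We conclude by \eqref{kolm}, \eqref{exponents} and Lemma~\ref{lem:lin}(b).
\end{proof}

Fix a smooth function $\phi$ supported in $(-\frac12,\frac12)$, with $\phi(0)=1$ and $\int\phi=0$. Given $t_1>0$, fix a smooth $\chi$ with $\chi(t)=0$ for $t\le t_1$ and $\chi(t)=1$ for $t\ge2t_1$.

\begin{lemma}\label{lem:waves}
For all $c,t_1>0$ there is $c_1>0$ with the following property. Let $m\in\M(c)$, $0<h\le1$ and $0<a\le c_1h^{H_+}$. Let $(\xi_i)$ and $(\eta_j)$ be finite arithmetic progressions of step $h$. Then $V^m$ has the law of
\begin{equation}\label{decomp}
V^{m/\sqrt2}+U+a\chi(t)\Big(\sum_iX_i\,\phi\Big(\frac{\xi-\xi_i}h\Big)+\sum_jX'_j\,\phi\Big(\frac{\eta-\eta_j}h\Big)\Big),
\end{equation}
where $U$ is a continuous Gaussian field, the $X_i,X'_j$ are standard normal, and $V^{m/\sqrt2},U,X_i,X_j'$ are all independent.
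\end{lemma}

\begin{proof}
For real numbers $y_i$, let $f(\xi)=\sum_iy_i\phi((\xi-\xi_i)/h)$. The summands have disjoint supports, and so do their compactly supported primitives. Hence
\[
\int|\widehat f(k)|^2|k|^{2r}dk\le Ch^{1-2r}\sum_iy_i^2
\]
for $r=-1$ and $r=2$, and by H\"older's inequality for all $r\in[-1,2]$. The function $\chi(t)f(\xi)$ equals $G\star F$ with $F=\chi''(t)f(\xi)+\chi'(t)f'(\xi)$, and
\[
\iint\frac{|\widehat F(t,k)|^2}{m(k)^2}\,dk\,dt\le C\int|\widehat f(k)|^2\big(|k|^{-1}+|k|^{1+2H_+}\big)dk\le Ch^{-2H_+}\sum_iy_i^2.
\]
Let $\Lambda$ be a finite linear combination of point evaluations. By the Plancherel identity and the Cauchy--Schwarz inequality,
\[
\Lambda(\chi f)^2\le Ch^{-2H_+}\Var\Lambda(V^m)\sum_iy_i^2 .
\]
Take the supremum over $\sum y_i^2=1$, and argue likewise in $\eta$. If $\Psi$ is the last term of \eqref{decomp}, we get $\Var\Lambda(\Psi)\le Cc_1^2\Var\Lambda(V^m)\le\frac12\Var\Lambda(V^m)$ for small $c_1$. So $\frac12\mathrm{Cov}(V^m)-\mathrm{Cov}(\Psi)$ is the covariance of a centered Gaussian field $U$. Its increments have smaller variance than those of $V^m$, so it has a continuous version.
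\end{proof}

\section{Quasi-linear additive case: the linearized equation}\label{sec:linearized}

The only assumption on the drift is the following.

\medskip
\noindent\textbf{Hypothesis B:} $b:[0,\infty)\times\R^2\to\R$ is Borel, and $|b(t,x,z)|\le L(1+|z|)$ for some $L$.
\medskip

In this section, solutions are understood with $V^H$ replaced by the field $V$ of \eqref{VZ}. When $H=H'$ the underlying white noise plays no role, and the filtration can be any one allowed in the introduction. Constants depend on the drift only through $L$, and on the data only through $\sup_\DD|I_0|$.

\begin{lemma}\label{lem:apriori}
Under Hypothesis B, every solution $u$ has a continuous modification, and for this modification
\[
|u|+|b(u)|\le C_0\Upsilon\omega\quad\text{on }\DD .
\]
In particular, $\sup_\DD\|u(t,x)\|_p\le C$. On $D$, the modulus of continuity of $G\star b(u)$ is at most $\Upsilon$ times a deterministic modulus that depends on $b$ only through $L$.
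\end{lemma}

\begin{proof}
Iterate the inequality $|u|\le C\Upsilon\omega+L\,G\star|u|$. Since $G_t*\omega\le C\omega$ for $t\le T$, the $n$-th term is at most $C\Upsilon\omega\,(Ct)^n/n!$. The remainder tends to zero in $L^2(\Omega)$, because $u$ has bounded second moments. Thus $|u|\le C\Upsilon\omega$ almost surely at each point, and so almost everywhere, almost surely. The map $(t,x)\mapsto1_{\{s<t\}}G_{t-s}(x-y)$ is continuous in $L^1(\omega(y)\,dy\,ds)$. This gives the modulus of continuity, and shows that the right side of \eqref{mild} is a continuous modification of $u$. For the moments, take $x_0=x$ and use Lemma~\ref{lem:lin}(c).
\end{proof}

We always use the continuous modification. A \emph{smooth drift} is a bounded Borel function $g(t,x,z)$ with bounded derivatives of all orders in $z$; we write $g'=\partial_zg$. For such $g$ and any continuous $\psi$, Picard iteration gives a unique continuous solution of $u=\psi+G\star g(u)$. It is a Borel, non-anticipating function of $\psi$. In the wave case, $u(P)$ depends only on the restriction of $\psi$ to $\Delta(P)$.

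For bounded Borel $q$, let $K_q$ be the kernel obtained by iterating
\[
K_q(t,x;s,y)=G_{t-s}(x-y)+\int_s^t\!\!\int_\R K_q(t,x;r,z)\,q(r,z)\,G_{r-s}(z-y)\,dz\,dr .
\]
The series gives $|K_q|\le e^{C\|q\|_\infty}G_{t-s}(x-y)$. It also shows that $K_q$ is continuous under bounded pointwise convergence of $q$. If $F/\omega$ is bounded on $\DD$, the only solution of $w=G\star(qw+F)$ with $w/\omega$ bounded is
\begin{equation}\label{duhamel}
w(t,x)=\int_0^t\!\!\int_\R K_q(t,x;s,y)F(s,y)\,dy\,ds.
\end{equation}

The main result of this section is the next theorem. Its constants do not depend on the derivatives of $g$.

\begin{theorem}\label{thm:lin}
Let $g$ be a smooth drift satisfying Hypothesis B, and let $s\ge0$. Let $u$ be a solution for a drift that satisfies Hypothesis B and equals $g$ at times larger than $s$. Put $q=g'(u)$, and let $p\ge2$.
\begin{itemize}
\item[(i)] For $(t,x)\in\DD$ with $t>s$, and $y\in\R$,
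\[
\|K_q(t,x;s,y)\|_p\le Ce^{C|x-y|}G_{t-s}(x-y).
\]
\item[(ii)] If $s=0$, the solution $Y$ of $Y=G\star(qY+qZ)$ satisfies, for $(t,x)\in\DD$,
\[
\|Y(t,x)\|_p\le C|H-H'|\,t^{\nu(\alpha)+1/2},\qquad \big\|\sup_D|Y|\big\|_p\le C|H-H'|.
\]
\end{itemize}
\end{theorem}

The proof occupies the next three subsections. We first collect the tools common to both equations.

\medskip
\noindent\emph{Truncation.} Let $\phi_0:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For an integer $M\ge1$, put
\[
g_M(t,y,z)=g(t,y,z)\,\phi_0\Big(\frac z{M\omega(y)}\Big).
\]
This is a smooth drift with $|g_M|\le3LM\omega$. Let $u_M$ agree with $u$ up to time $s$ and evolve with drift $g_M$ afterwards. On $\{C_0\Upsilon\le M\}$, the fields $u$ and $u_M$ solve the same equation with a smooth drift after time $s$. So on this event $u=u_M$ and $q=g_M'(u_M)$ on $\DD$. If $X$ is a functional of $(q,Z)$ and $X_M$ is its analogue for $g_M'(u_M)$, then Lemma~\ref{lem:lin}(c) gives
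\[
\|X\|_p\le\sum_{M\ge1}\|X_M\|_{2p}\,\PP(C_0\Upsilon>M-1)^{1/(2p)}\le C\sum_{M\ge1}e^{-cM^2}\|X_M\|_{2p}.
\]
Consequently, in proving a moment bound for $X$,
\begin{equation}\label{trunc}
\text{we may assume $|g|\le M\omega$ with $M\ge1$, and lose a factor $e^{CM^r}$ with $r<2$.}
\end{equation}

\noindent\emph{Frequency decomposition.} Let $S_N$ be the Fourier multiplier $\phi_0(\cdot/N)$ acting on the variable $z$, and let $B_N=S_N-S_{N/2}$. For bounded Lipschitz $f$, the series $f=S_Nf+\sum_{j\ge1}B_{2^jN}f$ converges uniformly. The operators $S_N$ and $N^{-1}\partial_zS_N$ are bounded on $L^\infty$, uniformly in $N$.

Let $\cP_N$ be the set of Borel functions $f(t,x,z)$ with $|f|\le1$ that are continuous in $z$, with spectrum in $\{N/2\le|k|\le2N\}$ in that variable. Thus $B_Ng\in C\|g\|_\infty\cP_N$ and $B_Ng'\in CN\|g\|_\infty\cP_N$. If $f(z)$ has spectrum in this set, Bernstein's inequalities show that $\|f'\|_\infty\le CN\|f\|_\infty$, and that $f$ is the $l$-th derivative of a function bounded by $C_lN^{-l}\|f\|_\infty$. So for $X$ standard normal, $a>0$ and any integrable random variable $\vartheta$, Gaussian integration by parts gives
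\begin{equation}\label{smooth}
\sup_z|\E f(z+aX+\vartheta)|\le\|f\|_\infty\big(C_l(aN)^{-l}+CN\,\E|\vartheta|\big),\qquad l\ge1.
\end{equation}
Here $\vartheta$ need not be independent of $X$.

\medskip
\noindent\emph{Martingales.} For martingale differences $d_i$ and $p\ge2$, we have \cite[Thm.~2.1]{Rio}
\begin{equation}\label{mart}
\Big\|\sum_id_i\Big\|_p\le\sqrt p\,\Big(\sum_i\|d_i\|_p^2\Big)^{1/2}.
\end{equation}

\noindent\emph{The last time step.} For $0<h\le t$, let $V_h(t,x)$ and $\theta_h(t,x)$ be the contributions of the time interval $(t-h,t]$ to $V(t,x)$ and to the drift integral. Then
\begin{equation}\label{step}
u(t,x)=u_h(t,x)+V_h(t,x)+\theta_h(t,x),
\end{equation}
where $u_h(t,x)$ is $\F_{t-h}$-measurable. The variable $V_h(t,x)$ is independent of $\F_{t-h}$ and has the law of $V(h,0)$.

\subsection{Wave equation: averaging over rectangles}\label{sec:av}

\begin{proposition}\label{prop:av}
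Let $m\in\M(c)$, let $\psi$ be continuous and deterministic, and let $g$ be a smooth drift with $|g|\le1$. Let $u$ solve $u=\psi+V^m+G\star g(u)$. Then, for every rectangle $R\subset\{1\le t\le3\}$ and every $p\ge2$,
\[
\Big\|\int_Rg'(u)\Big\|_p\le Cp\,\|g\|_\infty|R|^{\gamma_0}.
\]
The constant depends only on $c$, $H_+$ and $\beta$.
\end{proposition}

\begin{proof}
Choose $\kappa\in(1/\beta,1/H_+)$, and then $\varepsilon>0$ with
\begin{equation}\label{kappa}
\kappa H_+\le1-\varepsilon,\qquad\kappa\ge1+2\varepsilon.
\end{equation}
In this proof $N\in\{1,2,4,\dots\}$ and $h=N^{-\kappa}$, so that $Nh\le1$. We write $\theta=G\star g(u)$. For $\zeta\in[0,\frac12]$, consider the following statement.

\begin{quote}
$(\mathrm P_\zeta)$ For all $c,t_1>0$ there is $C$ such that
\[
\Big\|\int_Jf(u)\Big\|_p\le C\sqrt p\,N^{-\zeta}
\]
for all $m,\psi,g$ as in the proposition, all $N$, $f\in\cP_N$ and $p\ge2$, and all segments $J\subset\{t_1\le t\le3\}$ parallel to the $\xi$-axis or the $\eta$-axis.
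\end{quote}
Here $\int_J$ is a line integral. The statement $(\mathrm P_0)$ is trivial. Steps 1 to 3 prove $(\mathrm P_{1/2})$, and Steps 4 and 5 deduce the proposition. The roles of $\xi$ and $\eta$ can be exchanged throughout.

\medskip
\textbf{Step 1: perturbation in a strip.} Assume $(\mathrm P_\zeta)$. Let $\tilde\psi=\psi+\delta$, where $\delta$ is deterministic and continuous, $|\delta|\le d$, and $\delta=0$ on $\{\xi\le\xi_0\}\cup\{t\le t_1\}$. Let $\tilde u,\tilde\theta$ correspond to $\tilde\psi$, with the same $V^m$. We claim that, if $P=(\xi_P,\eta_P)$ has $\xi_P\le\xi_0+h$ and $t(P)\le3$, then
\begin{equation}\label{strip}
\|\theta(P)-\tilde\theta(P)\|_p\le C\sqrt p\,hN^{-\zeta}(1+dN).
\end{equation}
We have $u=\tilde u$ on $\{\xi\le\xi_0\}\cup\{t\le t_1\}$. So, for $Q\preceq P$, the difference $\theta(Q)-\tilde\theta(Q)$ is the integral of $g(u)-g(\tilde u)$ over a family of $\eta$-segments in $\{t_1\le t\le3\}$, of total width at most $h$. This proves \eqref{strip} if $\zeta=0$.

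If $\zeta>0$, split $g(u)-g(\tilde u)$ as
\[
\big[(g-S_Ng)(u)-(g-S_Ng)(\tilde u)\big]+\big[S_Ng(u)-S_Ng(u+\delta)\big]+\big[S_Ng(u+\delta)-S_Ng(\tilde u)\big].
\]
By $(\mathrm P_\zeta)$, the integral of the first bracket over a segment has norm at most $C\sqrt p\sum_{N'>N}N'^{-\zeta}\le C\sqrt pN^{-\zeta}$, the sum being over dyadic $N'$. For the second bracket, observe that
\[
(Q,z)\longmapsto B_{N'}g(Q,z)-B_{N'}g(Q,z+\delta(Q))
\]
belongs to $CdN'\cP_{N'}$, while the term coming from $S_1g$ is bounded by $Cd$. Summing over $N'\le N$ gives the bound $C\sqrt p\,dN^{1-\zeta}$. The third bracket is at most $CN|\theta-\tilde\theta|$ in absolute value. Hence $e(\eta)=\sup_{-\eta\le\xi\le\xi_P}\|(\theta-\tilde\theta)(\xi,\eta)\|_p$ satisfies
\[
e(\eta)\le C\sqrt p\,hN^{-\zeta}(1+dN)+CNh\int_{-\xi_P}^\eta e(\eta')\,d\eta',\qquad-\xi_P\le\eta\le\eta_P .
\]
The function $e$ is bounded, the interval has length at most $3$, and $Nh\le1$. Gr\"onwall's lemma gives \eqref{strip}.

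\medskip
\textbf{Step 2: decomposition on a lattice.} Assume $(\mathrm P_\zeta)$ and let $f\in\cP_N$. Consider a lattice $P_{ij}=(\xi_i,\eta_j)$, $1\le i\le n$, $1\le j\le n'$, increasing with step $h$ and contained in $\{2t_1\le t\le3\}$. Then $nh\le4$ and $n'h\le4$. By \eqref{kappa}, Lemma~\ref{lem:waves} applies with $a=c_1N^{\varepsilon-1}$. Only the law of $u$ matters, so we replace $V^m$ by \eqref{decomp}. The last term of \eqref{decomp} equals $a(X_i+X_j')$ at $P_{ij}$.

Let $\mathcal G_{ij}$ be the $\sigma$-field generated by $V^{m/\sqrt2}$, $U$, $(X_l)_{l<i}$ and $(X'_l)_{l<j}$. Let $\theta_{ij}(y,y')$ be the value of $\theta(P_{ij})$ when $(X_i,X'_j)$ is replaced by $(y,y')\in\R^2$. The waves with larger indices vanish on $\Delta(P_{ij})$, so this random function is $\mathcal G_{ij}$-measurable. Put
\[
\vartheta_{ij}(y)=\theta_{ij}(y,0)-\theta_{ij}(0,0),\qquad\vartheta'_{ij}(y')=\theta_{ij}(0,y')-\theta_{ij}(0,0).
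\]
The solution does not depend on $y$ where $\xi\le\xi_i-h/2$, nor on $y'$ where $\eta\le\eta_j-h/2$. Within $\Delta(P_{ij})$, the mixed difference of $g(u)$ in $(y,y')$ therefore vanishes outside a square of side $h/2$. As $|g|\le1$, it follows that
\[
|\theta_{ij}(y,y')-\theta_{ij}(0,0)-\vartheta_{ij}(y)-\vartheta'_{ij}(y')|\le h^2 .
\]
Consequently, for a $\mathcal G_{ij}$-measurable variable $z_{ij}$,
\begin{equation}\label{Fij}
|f(u)(P_{ij})-F_{ij}|\le CNh^2\le Ch,\qquad
F_{ij}=f\big(P_{ij},\,z_{ij}+aX_i+\vartheta_{ij}(X_i)+aX'_j+\vartheta'_{ij}(X'_j)\big).
\end{equation}

Let $E_i$ denote integration over $X_i$ alone, and $E'_j$ integration over $X'_j$ alone. Define
\[
\rho_{ij}=C_l(aN)^{-l}+CN\,E_i|\vartheta_{ij}(X_i)|,
\]
and define $\rho'_{ij}$ in the same way from $\vartheta'_{ij}$. Averaging translates of a function does not enlarge its spectrum. We can therefore apply \eqref{smooth} once or twice, conditionally on $\mathcal G_{ij}$, to get
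\begin{equation}\label{means}
|E_iF_{ij}|\le\rho_{ij},\qquad|E'_jF_{ij}|\le\rho'_{ij},\qquad|E_iE'_jF_{ij}|\le\rho_{ij}\rho'_{ij}.
\end{equation}
To estimate $\vartheta_{ij}(y)$, freeze $U$ and the other wave amplitudes, and absorb them into $\psi$. Step 1 applies with the multiplier $m/\sqrt2\in\M(c/\sqrt2)$, with $\xi_0=\xi_i-h/2$ and with $d=Ca|y|$. It gives
\[
\|\vartheta_{ij}(y)\|_p\le C\sqrt p\,hN^{\varepsilon-\zeta}(1+|y|).
\]
Integrate in $y$ against the Gaussian measure. Since $aN=c_1N^\varepsilon$, for a large enough $l$ we obtain
\begin{equation}\label{rho}
\|\rho_{ij}\|_p+\|\rho'_{ij}\|_p\le C\sqrt p\,N^{1+\varepsilon-\kappa-\zeta}.
\end{equation}

\textbf{Step 3: bootstrap.} Assume $(\mathrm P_\zeta)$ and take $n'=1$ in Step 2. The variables $(1-E_i)F_{i1}$ are martingale differences bounded by $2$. By \eqref{mart} and \eqref{Fij}--\eqref{rho},
\[
h\Big\|\sum_if(u)(P_{i1})\Big\|_p\le C\sqrt p\,\big(h^{1/2}+N^{1+\varepsilon-\kappa-\zeta}\big)\le C\sqrt p\,N^{-\min(1/2,\,\zeta+\varepsilon)}.
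\]
The integral over a segment is the integral of such sums over a shift of the lattice in $[0,h)$. As $c$ and $t_1$ are arbitrary, $(\mathrm P_\zeta)$ implies $(\mathrm P_{\min(1/2,\zeta+\varepsilon)})$. After finitely many steps we reach $(\mathrm P_{1/2})$.

\medskip
\textbf{Step 4: double sums.} Use Step 2 with $\zeta=\frac12$ and $t_1=\frac12$. By \eqref{kappa}, the right side of \eqref{rho} is at most $C\sqrt{ph}$. Write
\[
F_{ij}=(1-E_i)(1-E'_j)F_{ij}+(1-E_i)E'_jF_{ij}+E_i(1-E'_j)F_{ij}+E_iE'_jF_{ij}.
\]
The variable $F_{ij}$ does not depend on $X_l$ for $l>i$, nor on $X'_l$ for $l>j$. So, given $V^{m/\sqrt2}$, $U$ and all the $X'_l$, the terms containing $1-E_i$ are martingale differences in $i$, and so are their sums over $j$. The symmetric statement holds in $j$.

Apply \eqref{mart} twice to the first term and once to each of the next two. For the last term use \eqref{means} and the Cauchy--Schwarz inequality. Adding the error in \eqref{Fij}, we find
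\begin{equation}\label{double}
\Big\|\sum_{i,j}f(u)(P_{ij})\Big\|_p\le Cp\big(\sqrt{nn'}+n'\sqrt{nh}+n\sqrt{n'h}+nn'h\big)\le Cp\sqrt{nn'},
\end{equation}
because $nh\le4$ and $n'h\le4$.

\medskip
\textbf{Step 5: conclusion.} Let $R=J\times J'$. For $y\in[0,h)$, let $n(y)$ be the number of points of $y+h\mathbb Z$ in $J$. It is an integer and $\int_0^hn(y)\,dy=|J|$. By Jensen's inequality,
\[
\int_0^hn(y)^{1/2}dy\le\int_0^hn(y)^{\gamma_0}dy\le h^{1-\gamma_0}|J|^{\gamma_0}.
\]
Integrating \eqref{double} over the shifts in $[0,h)^2$ gives
\[
\Big\|\int_Rf(u)\Big\|_p\le Cp\,h^{2(1-\gamma_0)}|R|^{\gamma_0}=Cp\,N^{-\kappa\beta}|R|^{\gamma_0},\qquad f\in\cP_N.
\]
Finally, $|S_1g'|\le C\|g\|_\infty$, $B_Ng'\in CN\|g\|_\infty\cP_N$, and $\sum_NN^{1-\kappa\beta}<\infty$.
\end{proof}

\subsection{Wave equation: the Riemann function}\label{sec:riemann}

We need the two-parameter Young inequality (see \cite{Tow,QT}) and a Gr\"onwall-type consequence of it. Both proofs are short, so we include them.

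\begin{lemma}\label{lem:young}
Let $q$ be a bounded Borel function on $[0,1]^2$.
\begin{itemize}
\item[(a)] If $a\in(1-\gamma,1)$, then $[fq]_\gamma\le C|f|_a[q]_\gamma$.
\item[(b)] Let $k$ be a continuous function with
\[
k(y_1,y_2)=k(y_1,1)+k(1,y_2)-k(1,1)+\int_{y_1}^1\!\int_{y_2}^1kq .
\]
Then $|k|_\gamma\le C\exp\big(C[q]_\gamma^{1/(2\gamma)}\big)\big(\|k(\cdot,1)\|_{C^\gamma}+\|k(1,\cdot)\|_{C^\gamma}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Cut a rectangle $R$ into $2^n\times2^{n'}$ equal cells. Let $\Sigma_{n,n'}$ be the sum, over the cells, of the value of $f$ at the lowest vertex times the integral of $q$. Put $e=|f|_a[q]_\gamma|R|^\gamma$ and $\varrho=2^{1-a-\gamma}<1$. Then $|\Sigma_{0,0}|\le e$, the differences $\Sigma_{n+1,0}-\Sigma_{n,0}$ and $\Sigma_{0,n+1}-\Sigma_{0,n}$ are bounded by $e\varrho^n$, and
\[
|\Sigma_{n+1,n'+1}-\Sigma_{n+1,n'}-\Sigma_{n,n'+1}+\Sigma_{n,n'}|\le e\varrho^{n+n'}.
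\]
Since $\Sigma_{n,n}\to\int_Rfq$, summation proves (a).

(b) We may assume that the two edge norms are finite. Then $|k|_\gamma<\infty$, as $kq$ is bounded. Cut the square into $n^2$ equal cells $S$, so that $[q]_{\gamma,S}\le n^{-2\gamma}[q]_\gamma$. On each cell, $k$ satisfies an equation of the same form. If $e_S$ is the sum of the rescaled $C^\gamma$ norms of $k$ on the two upper edges of $S$, then (a) gives
\[
|k|_{\gamma,S}\le Ce_S+Cn^{-2\gamma}[q]_\gamma|k|_{\gamma,S}.
\]
For a suitable $n\le C(1+[q]_\gamma^{1/(2\gamma)})$, the last term can be absorbed. Each upper edge of $S$ lies in a neighbouring cell or in an upper edge of the unit square. By induction from the top cell, $|k|_{\gamma,S}$ is at most $C^{2n}$ times the sum of the edge norms in the statement. Finally, $|k|_\gamma\le Cn^4\max_S|k|_{\gamma,S}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin} for the wave equation]
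Take $x_0=0$. Only the cone $\DD$ matters, so we set the drift to zero outside it. By \eqref{trunc} we may assume $|g|\le M$. Put
\[
\tau=M^{-1/(3/2-\beta)}\le1 .
\]
Since $1/(3/2-\beta)<2$, it suffices to prove the estimates with constants of the form $e^{C/\tau}$.

\medskip
\textbf{Step 1: scaling.} Let $\ell\le\tau$, and let $R\subset\DD$ be a rectangle with sides at most $\ell$ and with $s':=t(R)-\ell\ge s$. We claim that
\begin{equation}\label{scaled}
\E\Big[\Big|\int_Rq\Big|^p\,\Big|\,\F_{s'}\Big]^{1/p}\le Cp\,M\ell^{-1/2}|R|^{\gamma_0}.
\end{equation}
The field $\tilde u(t,x)=\ell^{-\beta-1/2}u(s'+\ell t,\ell x)$ solves $\tilde u=\psi+\tilde V+G\star\tilde g(\tilde u)$. Here $\psi$ is continuous and $\F_{s'}$-measurable, $\tilde V$ is independent of $\F_{s'}$ and has the law of $V^{\tilde m}$, and
\[
\tilde m(k)=\ell^{1/2-\beta}m(k/\ell),\qquad\tilde g(t,x,z)=\ell^{3/2-\beta}g(s'+\ell t,\ell x,\ell^{\beta+1/2}z).
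\]
We have $\tilde m(k)\ge c\,\ell^{H_+-\beta}|k|^{1/2}(\ell+|k|)^{-H_+}$, so $\tilde m\in\M(c)$. Also $|\tilde g|\le M\ell^{3/2-\beta}\le1$. The image $\tilde R$ of $R$ lies in $\{1\le t\le3\}$, has area $\ell^{-2}|R|$, and satisfies $\int_Rq=\int_{\tilde R}\tilde g'(\tilde u)$. Proposition~\ref{prop:av}, applied conditionally on $\F_{s'}$, gives \eqref{scaled}.

\medskip
\textbf{Step 2: the quadratic chart.} Let $R\subset\DD$ have sides $\ell_1,\ell_2\le\tau$, and suppose $t(R)\ge s$. We claim that
\begin{equation}\label{quad}
\E\big[([q]^*_{\gamma,R})^p\,\big|\,\F_{t(R)}\big]^{1/p}\le Cp .
\end{equation}
Take $J_1\times J_2\subset[0,1]^2$. For $n_1,n_2\ge0$, consider its part where $2^{-n_i-1}<y_i^2\le2^{-n_i}$ for $i=1,2$. The image $R'$ of this part has sides at most
\[
\min\big(2^{-n_i-1}\ell_i,\ 2^{1-n_i/2}\ell_i|J_i|\big),\qquad i=1,2.
\]
Moreover $t(R')\ge t(R)+\ell$, where $\ell=\max_i2^{-n_i-1}\ell_i$. We apply \eqref{scaled}, using $\ell^{-1/2}\le\prod_i(2^{-n_i-1}\ell_i)^{-1/4}$. The $L^p$ norm of $\int_{R'}q$, conditionally on $\F_{t(R)}$, is then at most
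\[
Cp\,M(\ell_1\ell_2)^{\gamma_0-1/4}\,2^{-(n_1+n_2)(\gamma_0/2-1/4)}(|J_1||J_2|)^{\gamma_0}.
\]
This is summable in $n_1,n_2$ because $\gamma_0>\frac12$. Also $M(\ell_1\ell_2)^{\gamma_0-1/4}\le M\tau^{3/2-\beta}=1$. Now \eqref{kolm} gives \eqref{quad} for large $p$, and hence for all $p\ge2$.

\medskip
\textbf{Step 3: proof of (i).} Fix $P_*\in\DD$. For $P\in\Delta(P_*)$, define the Riemann function $k_P$ on $\Delta(P_*)$ by
\[
k_P(Q)=1+\int_{[Q,P_*]}k_P\,q\,1_{\Delta(P)}.
\]
If $P$ and $Q$ are the points $(t,x)$ and $(r,y)$, then $K_q(t,x;r,y)=k_P(Q)\,G_{t-r}(x-y)$. Multiplying $q$ by $1_{\Delta(P)}$ increases neither $[q]_{\gamma,R}$ nor $[q]^*_{\gamma,R}$.

Let $[Q_0,P_*]$ be a nondegenerate rectangle with $t_0=t(Q_0)\ge s$. Starting from $Q_0$, cut it into cells $R_{ij}$, $i,j\ge0$, of side $\tau$; the last row and column may be thinner. Put $n_{ij}=\sup_P|k_P|^*_{\gamma,R_{ij}}$, and $n_{ij}=1$ for indices outside the grid. The charts of neighbouring cells agree on their common edge, and $k_P=1$ on the upper edges of $[Q_0,P_*]$. Lemma~\ref{lem:young}(b) therefore gives
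\[
n_{ij}\le\Lambda_{ij}(n_{i+1,j}+n_{i,j+1}),\qquad\Lambda_{ij}=C\exp\big(C([q]^*_{\gamma,R_{ij}})^{1/(2\gamma)}\big).
\]
The variable $\Lambda_{ij}$ is $\F_{t_0+(i+j+2)\tau}$-measurable. By \eqref{quad}, $[q]^*_{\gamma,R_{ij}}$ has an exponential tail conditionally on $\F_{t_0+(i+j)\tau}$. Since $1/(2\gamma)<1$, for each $p$ we get $\E[\Lambda_{ij}^p\,|\,\F_{t_0+(i+j)\tau}]\le C$.

Iterating the recursion bounds $n_{00}$ by a sum of at most $2^{C/\tau}$ products of the $\Lambda_{ij}$. Each product has at most $C/\tau$ factors, with distinct values of $i+j$. Separate the even and odd values of $i+j$ by the Cauchy--Schwarz inequality, and condition successively. This yields
\begin{equation}\label{riemann}
\Big\|\sup_{P\in\Delta(P_*)}|k_P|^*_{\gamma,R_{00}}\Big\|_p\le e^{C/\tau}.
\end{equation}
Taking for $P_*$ and $Q_0$ the points $(t,x)$ and $(s,y)$ proves (i).

\medskip
\textbf{Step 4: proof of (ii).} Let $s=0$ and $t_*=t(P_*)>0$. Let $\ell_0$ be the largest number $2^{-n}t_*$, $n\ge0$, that does not exceed $\tau/2$. Then $t_*/\ell_0\le C/\tau$. Consider the squares $S\subset\Delta(P_*)$ of the grids $P_*+\ell\mathbb Z^2$, $\ell\in\{\ell_0,\ell_0/2,\dots\}$, that satisfy $t(S)\ge\ell$. Keep the maximal ones. They tile $\Delta(P_*)$ up to a null set. At most $(t_*/\ell_0)^2$ of them have side $\ell_0$. Those of side $\ell<\ell_0$ have $t(S)\in\{\ell,2\ell\}$ by maximality, so there are at most $2t_*/\ell$ of them.

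Let $S$ be one of these squares, with side $\ell$. By \eqref{scaled} and \eqref{kolm},
\[
\big\|[q]_{\gamma,S}\big\|_p\le CM\ell^{3/2-\beta}.
\]
Apply Step 3 with $Q_0$ equal to the lowest vertex of $S$ minus $(\ell/2,\ell/2)$. Then $S\subset R_{00}$, and $R_{00}$ has sides $\ell_i\ge3\ell/2$. The change from the affine chart of $S$ to the quadratic chart of $R_{00}$ is $y_i\mapsto(\ell(\frac12+y_i)/\ell_i)^{1/2}$, which is $1$-Lipschitz. Hence $|k_P|_{\gamma,S}\le|k_P|^*_{\gamma,R_{00}}$.

By \eqref{duhamel}, $Y(P)=\int_{\Delta(P)}k_PZq$. Since $2\gamma>1$ and $\mu+\gamma>1$, two applications of Lemma~\ref{lem:young}(a) give
\[
|Y(P)|\le C\sum_S|k_P|_{\gamma,S}\,|Z|_{\mu,S}\,[q]_{\gamma,S}.
\]
Now use H\"older's inequality, \eqref{riemann} and Lemma~\ref{lem:Z}:
\begin{align*}
\Big\|\sup_{\Delta(P_*)}|Y|\Big\|_p
&\le e^{C/\tau}M|H-H'|\Big(\frac{t_*^2}{\ell_0^2}\,\ell_0^{3/2-\beta}t_*^{\alpha+1/2}+\sum_{\ell<\ell_0}\frac{t_*}\ell\,\ell^{2+\alpha-\beta}\Big)\\
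&\le e^{C/\tau}|H-H'|\,t_*^{2+\alpha-\beta}.
\end{align*}
We have $2+\alpha-\beta>\nu(\alpha)+\frac12$, and $\DD$ is itself of the form $\Delta(P_*)$. Both bounds in (ii) follow.
\end{proof}

\subsection{Heat equation}\label{sec:heat}

Here we estimate $q$ along a fixed path, and then average over Brownian paths.

\begin{lemma}\label{lem:path}
In the setting of Theorem~\ref{thm:lin}, let $s\le s_1<t\le T$. Let $\pi:[s_1,t]\to\R$ be a deterministic continuous path with $|\pi_r-x|\le\varrho$, and put $A_r=\int_r^tq(r',\pi_{r'})\,dr'$. Then
\begin{align*}
\|e^{A_{s_1}}-1\|_p&\le Ce^{C\varrho}(t-s_1)^{1/2},\\
\Big\|\int_{s_1}^te^{A_r}(qZ)(r,\pi_r)\,dr\Big\|_p&\le Ce^{C\varrho}(t-s_1)^{1/2}|H-H'|\,t^{\alpha/2}.
\end{align*}
\end{lemma}

\begin{proof}
Take $x_0=x$. By \eqref{trunc}, we may assume $|g|\le M\omega$. All fields below are evaluated at $(r,\pi_r)$. With $M_1=CM(1+\varrho)^\iota\ge1$, we have $|g|\le M_1$ along the path, and $|\theta_h|\le M_1h$ in \eqref{step} whenever $r-h\ge s$. Put $\tau=M_1^{-1/\gamma_0}$. Let $\Xi$ be either the constant $1$ or, when $H\ne H'$, the field $Z/(|H-H'|t^{\alpha/2})$. Its moments are bounded, by Lemma~\ref{lem:lin}(b).

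\medskip
\textbf{Step 1.} Let $J=[r_0,r_0+\delta]\subset[s_1,t]$ with $\delta\le\tau$. We show that
\begin{equation}\label{block}
\Big\|\int_Jq\,\Xi\,dr\Big\|_p\le CM_1\delta^{\gamma_0},\qquad
\E\Big[\Big|\int_Jq\,dr\Big|^p\,\Big|\,\F_{r_0}\Big]^{1/p}\le C\sqrt p\,M_1\delta^{\gamma_0}.
\end{equation}
Let $N_0=\delta^{-\beta/2}\ge1$. The term $S_{N_0}g'$ contributes at most $CM_1N_0\delta=CM_1\delta^{\gamma_0}$.

Next let $N=2^jN_0$, $f\in\cP_N$ and $h=N^{-2/\beta}\le\delta$. In $\int_Jf(u)\Xi\,dr$, the interval $[r_0,r_0+h]$ contributes at most $Ch$ in $L^p$. On the rest of $J$ we replace $f(u)\Xi$ by $F_r=f(u_h+V_h)\Xi$, at a total cost $CNM_1h\delta$. The standard deviation $a$ of $V_h$ satisfies $aN\ge cN^{1-H_+/\beta}$, by Lemma~\ref{lem:lin}(a).

Write $\Xi=\Xi_0+\Xi_1$ with $\Xi_0=\E[\Xi\,|\,\F_{r-h}]$. The pair $(V_h,\Xi_1)$ is centered Gaussian and independent of $\F_{r-h}$. Moreover,
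\[
\E[f(z+V_h)\Xi_1]=\mathrm{Cov}(V_h,\Xi_1)\,\E[\partial_zf(z+V_h)],\qquad|\mathrm{Cov}(V_h,\Xi_1)|\le Ca.
\]
So \eqref{smooth}, with $\vartheta=0$ and $l$ large, gives $|\E[F_r\,|\,\F_{r-h}]|\le Ch^{1/2}(1+|\Xi_0|)$. Along each progression of step $h$, the variables $F_r-\E[F_r\,|\,\F_{r-h}]$ are martingale differences, and there are at most $\delta/h$ of them. By \eqref{mart} and integration over the shift of the progression,
\[
\Big\|\int_Jf(u)\Xi\,dr\Big\|_p\le C\big((h\delta)^{1/2}+NM_1h\delta\big).
\]
When $\Xi=1$, all the terms are bounded deterministically, so this holds conditionally on $\F_{r_0}$ with constant $C\sqrt p$. Along the path, $B_Ng'\in CM_1N\cP_N$. Summing over $N$ gives
\[
\sum_NM_1N\big((h\delta)^{1/2}+NM_1h\delta\big)\le C\big(M_1\delta^{\gamma_0}+(M_1\delta^{\gamma_0})^2\big)\le CM_1\delta^{\gamma_0},
\]
which proves \eqref{block}.

\medskip
\textbf{Step 2.} Divide $[s_1,t]$ into $n=\lceil(t-s_1)/\tau\rceil$ equal intervals $J$. Let
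\[
a_J=\sup_{J'\subset J}\Big(\frac{|J|}{|J'|}\Big)^\gamma\Big|\int_{J'}q\,dr\Big|,
\]
the supremum being over subintervals, and define $z_J$ in the same way from $q\,\Xi$. By \eqref{block} and \eqref{kolm}, both have $L^p$ norm at most $CM_1(t-s_1)^{\gamma_0}$. In addition, the $L^p$ norm of $a_J$, conditionally on the past of $J$, is at most $C\sqrt p$. Successive conditioning shows that $\Sigma=\sum_Ja_J$ satisfies $\|e^\Sigma\|_p\le C^n$.

We have $|e^{A_{s_1}}-1|\le\Sigma e^\Sigma$. By the one-parameter Young inequality,
\[
\Big|\int_Je^{A_r}q\,\Xi\,dr\Big|\le Ce^\Sigma(1+a_J)z_J .
\]
Hence $e^{A_{s_1}}-1$ and $\int_{s_1}^te^{A_r}q\,\Xi\,dr$ have $L^p$ norm at most $\exp(CM_1^{1/\gamma_0})(t-s_1)^{\gamma_0}$. Finally,
\[
M_1^{1/\gamma_0}\le C\big(M^{1/(\gamma_0-\iota)}+1+\varrho\big),
\]
and $1/(\gamma_0-\iota)<2$ by \eqref{exponents}. We conclude by \eqref{trunc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin} for the heat equation]
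By the Feynman--Kac formula, $K_q(t,x;s,y)$ is $G_{t-s}(x-y)$ times the average of $e^{A_s}$ over an independent Brownian bridge from $(s,y)$ to $(t,x)$. For this path, $\varrho$ is at most $|x-y|$ plus a variable with Gaussian tail. Lemma~\ref{lem:path} and Minkowski's inequality give (i).

For (ii), let $\pi_r=x+B_{t-r}$, where $B$ is an independent Brownian motion. For $0\le s_1<t$, the Feynman--Kac formula reads
\[
Y(t,x)=\E^B\Big[e^{A_{s_1}}Y(s_1,\pi_{s_1})+\int_{s_1}^te^{A_r}(qZ)(r,\pi_r)\,dr\Big].
\]
With $s_1=0$, Lemma~\ref{lem:path} gives the pointwise bound in (ii), uniformly in $x$. With this bound, the same formula yields
\begin{equation}\label{Yincr}
\big\|Y(t,x)-(G_{t-s_1}*Y(s_1,\cdot))(x)\big\|_p\le C|H-H'|(t-s_1)^{1/2}.
\end{equation}
Let $t\le t'$ and $d=|t-t'|+|x-x'|\le1$. We claim that
\[
\|Y(t,x)-Y(t',x')\|_p\le C|H-H'|\,d^{1/4}.
\]
If $t\le d^{1/2}$, this follows from the pointwise bound. Otherwise use \eqref{Yincr} at both points with $s_1=t-d^{1/2}$, and note that $\|G_{t-s_1}(x-\cdot)-G_{t'-s_1}(x'-\cdot)\|_{L^1}\le Cd^{1/2}$. Kolmogorov's criterion now gives the uniform bound in (ii).
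\end{proof}

\section{Quasi-linear additive case: existence and uniqueness}\label{sec:wp}

In this section $H$ is fixed, and we apply Section~\ref{sec:linearized} with $H'=H$. Let $g_n(t,x,\cdot)$ be the convolution of $b(t,x,\cdot)1_{[-n,n]}$ with a standard mollifier supported in $[-\frac1n,\frac1n]$. Each $g_n$ is a smooth drift and satisfies Hypothesis B with constant $2L$. For every $(t,x)$, we have $g_n(t,x,\cdot)\to b(t,x,\cdot)$ in $L^1_{loc}(\R)$. Let $u_n^H$ be the solution with drift $g_n$.

\begin{theorem}\label{thm:wp}
Assume Hypotheses A and B, and let $H\in(0,1)$. For both \eqref{SWE} and \eqref{SHE}, equation \eqref{mild} has a solution $u^H$, which is unique up to modification. It has continuous paths and is adapted to the completed filtration of $W^H$. Moreover, $u^H_n\to u^H$ in $L^p(\Omega;C(D))$ for all $p\ge1$ and all $D$.
\end{theorem}

We use two lemmas. The first rests on the Alekseev--Gr\"obner variation of constants formula. The second follows the method of \cite{FP,DR}.

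\begin{lemma}\label{lem:compare}
Let $v$ be a solution with drift $b$, and let $u$ be the solution with a smooth drift $g$. If both drifts satisfy Hypothesis B, then on $\DD$
\[
\|v(t,x)-u(t,x)\|_1\le C\int_0^t\!\!\int_\R e^{C|x-y|}G_{t-s}(x-y)\,\|(b-g)(v)(s,y)\|_2\,dy\,ds.
\]
\end{lemma}

\begin{proof}
Let $u^s$ agree with $v$ up to time $s$ and evolve with drift $g$ afterwards. Then $u^0=u$ and $u^t(t,x)=v(t,x)$. For $s<s'$, the difference $w=u^{s'}-u^s$ vanishes up to time $s$ and solves
\[
w=G\star\big(q^{s,s'}w+1_{(s,s']}(b-g)(v)\big),\qquad q^{s,s'}=\int_0^1g'(u^s+\lambda w)\,d\lambda.
\]
By \eqref{duhamel},
\[
w(t,x)=\int_s^{s'}\!\!\int_\R K_{q^{s,s'}}(t,x;r,y)\,(b-g)(v)(r,y)\,dy\,dr .
\]
In particular $|w|\le C_g\Upsilon\omega\,(s'-s)$, where $C_g$ may depend on $g$. It follows that $q^{s,s'}\to g'(u^r)$ pointwise and boundedly as $s,s'\to r$. Sum the last identity over a partition of $[0,t]$ and let the mesh tend to zero. Dominated convergence gives, pathwise,
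\[
v(t,x)-u(t,x)=\int_0^t\!\!\int_\R K_{g'(u^r)}(t,x;r,y)\,(b-g)(v)(r,y)\,dy\,dr.
\]
The field $u^r$ is a solution for the drift $b1_{\{t\le r\}}+g1_{\{t>r\}}$. The Cauchy--Schwarz inequality and Theorem~\ref{thm:lin}(i) finish the proof.
\end{proof}

\begin{lemma}\label{lem:krylov}
Let $u$ be a solution for a drift satisfying Hypothesis B, and let $(t,x)\in\DD$ with $t>0$. Then $\PP(u(t,x)\in O)\le C_t|O|^{1/8}$ for every Borel set $O\subset\R$.
\end{lemma}

\begin{proof}
Let $f:\R\to[0,1]$ be Lipschitz and integrable, and let $N\ge1$. Use \eqref{step} with $h=tN^{-6/(7\nu(H))}$. By \eqref{var}, the standard deviation of $V_h$ is $c_tN^{-6/7}$. By Lemma~\ref{lem:apriori}, $\|\theta_h\|_1$ is at most $Ch^2$ for the wave equation and $Ch$ for the heat equation. In both cases $\|\theta_h\|_1\le Ch^{4\nu(H)/3}\le CN^{-8/7}$. Applying \eqref{smooth} conditionally on $\F_{t-h}$, with $l=1$, we get $|\E B_Nf(u(t,x))|\le C_tN^{-1/7}$. Since $|S_Nf|\le CN\|f\|_{L^1}$, summation over the higher frequencies gives
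\[
\E f(u(t,x))\le C_t\big(N\|f\|_{L^1}+N^{-1/7}\big).
\]
This extends to indicators of open sets by monotone convergence, and then to Borel sets by outer regularity. For $0<|O|\le1$ take $N=|O|^{-7/8}$. The other cases are immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
We omit the index $H$.

\medskip
\textbf{Step 1.} Fix $(t,x)\in\DD$ with $t>0$. Let $\mathcal X$ be the family of random variables $X$ such that $\|X\|_4\le C$ and $\PP(X\in O)\le C_t|O|^{1/8}$ for all Borel $O$. Here the constants are those of Lemmas~\ref{lem:apriori} and~\ref{lem:krylov} for the growth constant $2L$. This family is closed under convergence in probability, as one sees by testing on open sets. The functions $(g_n-b)(t,x,\cdot)$ are bounded by $3L(1+|z|)$ and tend to zero in measure on bounded sets. Therefore
\begin{equation}\label{unif}
\sup_{X\in\mathcal X}\|(g_n-b)(t,x,X)\|_2\longrightarrow0 .
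\end{equation}
The left side is bounded uniformly in $n$ and $(t,x)$.

\medskip
\textbf{Step 2: existence.} Apply Lemma~\ref{lem:compare} to $u_{n'}$ and $u_n$. By \eqref{unif} and dominated convergence, $(u_n(t,x))_n$ is Cauchy in $L^1(\Omega)$ at each point. The bound and the equicontinuity in Lemma~\ref{lem:apriori} then make $(u_n)$ Cauchy in $L^p(\Omega;C(D))$, for every $p$ and $D$. The limit $u$ is continuous and adapted to the noise, and $u(t,x)\in\mathcal X$ for $t>0$. Write
\[
g_n(u_n)-b(u)=(g_n-g_l)(u_n)+\big(g_l(u_n)-g_l(u)\big)+(g_l-b)(u).
\]
Let $n\to\infty$ and then $l\to\infty$. By \eqref{unif} and the Lipschitz property of $g_l$, we get $g_n(u_n)\to b(u)$ in $L^2(\Omega)$, boundedly, at every point of $\DD$ with $t>0$. Hence $u$ satisfies \eqref{mild}.

\medskip
\textbf{Step 3: uniqueness.} If $v$ is any solution, then $v(t,x)\in\mathcal X$ for $t>0$. Lemma~\ref{lem:compare} with $g=g_n$, together with \eqref{unif}, shows that $u_n(t,x)\to v(t,x)$ in $L^1(\Omega)$. So $v$ is a modification of $u$.
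\end{proof}

Each $u_n^H$ is a fixed Borel function of $V^H$. The law of $u^H$ therefore does not depend on the probability space or on the filtration.

\section{Quasi-linear additive case: Lipschitz continuity in law}\label{sec:main}

Let $\mathcal L^H$ be the law of $u^H$ on $C(D)$, where $D=[0,T_0]\times[-A,A]$. The Wasserstein distance $\mathcal W_p(\mathcal L^H,\mathcal L^{H'})$ is the infimum of $\|\sup_D|v-v'|\|_p$ over all couplings $(v,v')$ of the two laws. We can now state the main result.

\begin{theorem}\label{thm:main}
Assume Hypotheses A and B, and let $u^H$ be the solution of \eqref{SWE} or of \eqref{SHE}. Let $\mathcal K\subset(0,1)$ be a compact interval and let $p\ge1$. There are $c,C>0$ such that, for all $H,H'\in\mathcal K$,
\begin{equation}\label{main}
c\,|H-H'|\le\mathcal W_p(\mathcal L^H,\mathcal L^{H'})\le\Big\|\sup_D|u^H-u^{H'}|\Big\|_p\le C\,|H-H'|.
\end{equation}
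In the third term, the noises are built from one white noise as in Section~\ref{sec:lin}. The constants depend only on $\mathcal K$, $p$, $D$, $L$ and $\sup_\DD|I_0|$. In particular, if $H_n\to H_0\in(0,1)$, then $u^{H_n}\to u^{H_0}$ in law in $C([0,T_0]\times\R)$, for the topology of locally uniform convergence.
\end{theorem}

\begin{proof}
The middle inequality holds by definition. In Steps 1 and 2 we take $H,H'$ in one interval $\I$ as in Section~\ref{sec:lin}. Put $\theta^H=u^H-I_0-V^H$ and $V_\lambda=V^H+\lambda Z$.

\medskip
\textbf{Step 1: upper bound.} Suppose first that $b=g$ is a smooth drift. Let $u_\lambda$ solve $u_\lambda=I_0+V_\lambda+G\star g(u_\lambda)$. The difference quotient of $G\star g(u_\lambda)$ between $\lambda$ and $\lambda'$ solves $Y=G\star(qY+qZ)$, with
\[
q=\int_0^1g'\big(u_\lambda+r(u_{\lambda'}-u_\lambda)\big)\,dr .
\]
By \eqref{duhamel}, $G\star g(u_\lambda)$ is pointwise Lipschitz in $\lambda$. So this potential tends to $g'(u_\lambda)$, pointwise and boundedly, as $\lambda'\to\lambda$. Hence the derivative in $\lambda$ exists and equals the field $Y_\lambda$ of Theorem~\ref{thm:lin}(ii) for $V=V_\lambda$. Thus $\theta^{H'}-\theta^H=\int_0^1Y_\lambda\,d\lambda$, and
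\begin{equation}\label{theta}
\|(\theta^{H'}-\theta^H)(t,x)\|_p\le C|H-H'|\,t^{\nu(\alpha)+1/2},\qquad
\Big\|\sup_D|\theta^{H'}-\theta^H|\Big\|_p\le C|H-H'|.
\end{equation}
For a general $b$, apply this to $g_n$ and pass to the limit by Theorem~\ref{thm:wp}. Together with Lemma~\ref{lem:lin}(b), this proves the upper bound on $\I$.

\medskip
\textbf{Step 2: lower bound.} For $0<t\le\min(1,T_0)$, put $\Phi_t(H)=\E|u^H(t,0)-I_0(t,0)|$. This is the mean of a $1$-Lipschitz functional on $C(D)$, so
\[
\mathcal W_p(\mathcal L^H,\mathcal L^{H'})\ge|\Phi_t(H')-\Phi_t(H)|.
\]
We compare $\Phi_t$ with $\Phi^0_t(H)=\E|V^H(t,0)|=\sqrt{2/\pi}\,\sigma_Ht^{\nu(H)}$. Differentiating in $H$ shows that, for all small $t$,
\begin{equation}\label{gauss}
|\Phi_t^0(H')-\Phi_t^0(H)|\ge c\,|H-H'|\,t^{\nu(\beta)}.
\end{equation}
Evaluate all fields at $(t,0)$, and put $\bar\theta_\lambda=(1-\lambda)\theta^H+\lambda\theta^{H'}$. The difference between $\Phi_t(H')-\Phi_t(H)$ and $\Phi^0_t(H')-\Phi^0_t(H)$ equals
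\begin{equation}\label{error}
\int_0^1\E\Big[\big(\sgn(V_\lambda+\bar\theta_\lambda)-\sgn V_\lambda\big)Z+\sgn(V_\lambda+\bar\theta_\lambda)\,(\theta^{H'}-\theta^H)\Big]d\lambda .
\end{equation}
By Lemma~\ref{lem:apriori}, $\|\bar\theta_\lambda\|_1$ is at most $Ct^2$ for the wave equation and $Ct$ for the heat equation. In both cases Lemma~\ref{lem:lin}(a) gives $\|\bar\theta_\lambda\|_1\le Ct^{1/2}\|V_\lambda\|_2$. Hence
\[
\PP(|V_\lambda|\le|\bar\theta_\lambda|)\le\PP\big(|V_\lambda|\le t^{1/4}\|V_\lambda\|_2\big)+\PP\big(|\bar\theta_\lambda|>t^{1/4}\|V_\lambda\|_2\big)\le Ct^{1/4}.
\]
Outside this event, $V_\lambda+\bar\theta_\lambda$ and $V_\lambda$ have the same sign. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:lin}(b) and \eqref{theta}, the absolute value of \eqref{error} is at most $C|H-H'|\,t^{\nu(\alpha)+1/8}$. Since $\nu(\beta)<\nu(\alpha)+\frac18$, we can fix $t$ so small that this is at most half of the right side of \eqref{gauss}. This proves the lower bound on $\I$.

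\medskip
\textbf{Step 3: from $\I$ to $\mathcal K$.} Cover $\mathcal K$ by the interiors of finitely many intervals $\I$. Then there is $\delta>0$ such that \eqref{main} holds whenever $|H-H'|\le\delta$. The upper bound extends to $\mathcal K$ by the triangle inequality. If $H'\ge H+\delta$, then \eqref{var} and Lemma~\ref{lem:apriori} give
\[
\Phi_t(H)-\Phi_t(H')\ge t^{\nu(H)}\big(c-Ct^{\delta/2}-Ct^{1/2}\big).
\]
For a fixed small $t$, the right side is bounded below by a positive constant. This completes the proof of \eqref{main}. Since $A$ is arbitrary, $u^{H_n}\to u^{H_0}$ locally uniformly in probability under our coupling, and hence in law.
\end{proof}

\begin{remark}
By \eqref{main} and Kolmogorov's criterion, $H\mapsto u^H\in C(D)$ has a version that is almost surely locally H\"older continuous of every order less than one.
\end{remark}

\begin{remark}
A globally Lipschitz function $b(z)$ satisfies Hypothesis B, so Theorem~\ref{thm:main} contains \cite[Thm.~4.1]{GJQ}. It also covers drifts such as $\sgn(z)$, $|z|^{1/2}$, or $z1_O(z)$ for any Borel set $O$. We make no claim about distributional drifts, multiplicative noise or higher space dimensions.
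\end{remark}

\end{document}
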